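\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\fp}{\,\mathrm{fp}\!\!\int}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title{The Imaginary Part of the Two-Loop Euler-Heisenberg\\
Lagrangians to All Orders in the Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the imaginary part of the irreducible two-loop Euler-Heisenberg
Lagrangians of scalar and spinor QED in a general constant field. The calculation
rests on an exact description of the singularities of the proper-time integrand,
and yields the prefactor of each Schwinger exponential to all orders in the
weak-field expansion. The leading prefactor contains only integer powers of the
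field and a single logarithm. For a purely electric field its logarithmic part is
generated by an elementary function, and the rest is built from odd zeta values.
The divergence of the logarithmic series is governed by a root of $\tan x=x$, rather
than by the neighbouring instantons. We also derive the corrections to the
large-order growth of the two-loop weak-field coefficients.
\end{abstract}

\section{Introduction}

A constant electric field makes the vacuum of quantum electrodynamics unstable. At
one loop the decay rate follows from the Euler-Heisenberg Lagrangian \cite{eh} by
the residue theorem. Each pole of the proper-time integrand contributes one term
$\Im\cL^{(1)}_k\propto e^{-k\pi/\beta}$, where $\beta=eE/m^2$ \cite{schwinger}.

The two-loop Lagrangians were first obtained by Ritus \cite{ritus}, and the
magnetic spinor case was reconsidered in \cite{dr}. Reuter, Schmidt and Schubert
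\cite{rss} derived simpler representations for both spins in the worldline
formalism. Their mass renormalization was completed in \cite{frss}, and their
calculation was extended to a general constant field in \cite{ks}. All these
results are two-parameter integrals. Closed forms are known for a euclidean
self-dual field \cite{sd} and in two dimensions \cite{dk,hms}, but not for a real
field in four dimensions.

The two-loop imaginary part is accordingly much less well understood. It has the
form
\begin{equation}\label{defK}
\Im\cL^{(2)}\simeq\sum_{k\ge1}\alpha\pi k^2K_k\,\Im\cL^{(1)}_k .
\end{equation}
For a purely electric field, Lebedev and Ritus \cite{lr} extracted the functions
$K_k$ from Ritus' integrals. Their weak-field result, which we quote from
\cite{review}, is the same for both spins:
\begin{equation}\label{LR}
K_k=-\frac1{2\sqrt{k\beta}}\sum_{j=1}^{k-1}\frac1{\sqrt{j(k-j)}}+1+\dots
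\end{equation}
The value $K_1(0)=1$ agrees with the worldline instanton argument of \cite{aam}.
The later literature records no further terms as known analytically (see the
introductions of \cite{hrs,dh}). From sixteen weak-field coefficients, Dunne and
Schubert \cite{ds} obtained the fit $K_1\approx1-0.44\sqrt{2\beta/\pi}$. Dunne and
Harris \cite{dh} used fifty coefficients to show that the Borel poles turn into
branch points, and fitted power-law corrections to $K_1$. Scalar QED was studied by
similar methods in \cite{gt}.

We have three aims. First, we give an exact formula for $\Im\cL^{(2)}$ in a general
constant field, for both spins, and obtain from it the weak-field expansion of
every $K_k$ to all orders.

Second, we make this expansion explicit for a purely electric field. With
$L=\ln 2\beta-\gamma$, where $\gamma$ is Euler's constant, it begins for $k=1$ as
\begin{equation}\label{main}
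K_1=1+\frac\beta\pi\Bigl(\frac43L-a_1\Bigr)
+\frac{\beta^2}{\pi^2}\Bigl(\frac83L+\frac{24}5\zeta(3)-a_2\Bigr)+O(\beta^3\ln\beta),
\end{equation}
\begin{equation}\label{a12}
(a_1,a_2)_{\rm scal}=\Bigl(\frac{23}{72},\frac{157}{45}\Bigr),\qquad
(a_1,a_2)_{\rm spin}=\Bigl(\frac49,\frac{269}{90}\Bigr).
\end{equation}
No fractional power occurs in $K_1$ at any order. We find all logarithmic
coefficients in closed form, and the others from a finite recursion.

Third, we determine how fast the logarithmic series diverges, and how the
weak-field coefficients of $\cL^{(2)}$ approach their leading growth.

Chapter 2 brings the renormalized Lagrangians into a convenient form. Chapter 3
analyzes the singularities of their integrands. This analysis is applied to scalar
QED in chapter 4 and to spinor QED in chapter 5. Chapter 6 deals with large orders,
and chapter 7 discusses the results. Two appendices contain the integrals and
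residues needed along the way.

\section{The Two-Loop Lagrangians in a General Constant Field}

This chapter contains a rearrangement of the results of \cite{ritus,rss,frss,ks}.
We include the short derivation because the precise form will matter. We work in
the frame where $\mathbf E$ and $\mathbf B$ are parallel, and set
\begin{equation}
\cL^{(2)}=\frac{\alpha(eE)^2}{(4\pi)^3}\,\mathcal F,\qquad r=\frac BE,\qquad
\lambda=\ln\beta-\gamma .
\end{equation}
From here on $eE=1$, so that $m^2=1/\beta$.

Spacetime integrals are done for real euclidean field strengths. The continuation
to an electric field turns the hyperbolic functions of one plane into trigonometric
ones, and leaves the proper-time contours just above the real axis. We write the
continued expressions directly. Terms of $\cL^{(2)}$ of order zero and two in the
field are removed by vacuum energy and charge renormalization. These subtractions
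are left implicit. They make the proper-time integrals converge at the origin, and
do not affect the imaginary part.

Up to a phase which cancels in the loop, the scalar propagator is
\begin{equation}\label{g}
g(x)=\frac1{(4\pi)^2}\int_0^\infty ds\,\frac{r\,e^{-s/\beta}}{\sin s\,\sinh rs}
\exp\Bigl[-\tfrac14\bigl(x_1^2\cot s+x_2^2\,r\coth rs\bigr)\Bigr].
\end{equation}
Here $x_1,x_2$ are the projections of $x$ on the two invariant planes of the field.
For two propagators with proper-times $s$ and $t$ we put $T=s+t$ and
\begin{equation}
\begin{aligned}
P&=\frac1{\sin s\sin t},& X&=\cot s+\cot t,\\
Q&=\frac{r^2}{\sinh rs\,\sinh rt},\qquad& Y&=r(\coth rs+\coth rt).
\end{aligned}
\end{equation}
The quantities $1/X$ and $1/Y$ are the worldline Green's functions $G^z_{Bab}$ of
\cite{rss} for the two planes. With the photon propagator $D(x)=1/4\pi^2x^2$ one has
\begin{equation}\label{Lambda}
\int d^4x\,D(x)\,e^{-(Xx_1^2+Yx_2^2)/4}
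=\int_0^\infty\frac{d\nu}{(X+\nu)(Y+\nu)}=\frac{\ln(X/Y)}{X-Y}\equiv\Lambda .
\end{equation}
Factors of $x_1^2$ and $x_2^2$ are produced by $-4\partial_X$ and $-4\partial_Y$.

We take the scalar loop first. Let $A_\mu=\frac e2F_{\mu\nu}x_\nu$. Then
$\partial^2g=(m^2+A^2)g-\delta$ and $A\cdot\partial g=0$. A partial integration of
the type used in \cite{dk} reduces the bare diagram in $d$ dimensions to
\begin{equation}
e^2\!\int\! d^dx\,D\,\bigl[(\partial g)^2-g\,\partial^2g-2A^2g^2\bigr]
=-\frac{e^2}2g(0)^2-2e^2\!\int\! d^dx\,D\,(m^2+2A^2)\,g^2 .
\end{equation}
Write $g=g_0+\hat g$, with $g_0$ the free propagator. The on-shell mass counterterm
adds $\delta m^2\hat g(0)$, where $\delta m^2=-e^2g_0(0)(d-1)/(d-3)$. In the
$m^2$-term we subtract $2g_0(x)\hat g(0)$ from $g^2$, and add it back using
$\int Dg_0=-g_0(0)/m^2$. The terms proportional to $g_0(0)$ then combine to
\[
e^2g_0(0)\hat g(0)\Bigl[-1+4-\frac{d-1}{d-3}\Bigr]\ \longrightarrow\
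\frac{e^2m^2}{4\pi^2}\,\hat g(0)\qquad(d\to4).
\]
The subtracted integral converges at $d=4$. If we restrict it to $s,t>\eta$, the
subtraction term factorizes, with
$\int_\eta^\infty ds\,e^{-s/\beta}/s=\lambda-\ln\eta+O(\eta)$. The $\ln\eta$ turns
the integral over $s$ at fixed $T$ into a Hadamard finite part. By this we mean that
the expansion at each singular point is integrated termwise, and divergent powers and
logarithms of the cutoff are omitted. With
\begin{equation}\label{Phi}
\Phi(T)=\fp_0^Tds\;I(s,T-s),\qquad
J=\int_0^\infty dt\,e^{-t/\beta}\Bigl[\kappa(t)-\frac1{t^2}\Bigr],
\end{equation}
the result is
\begin{equation}\label{Fscal}
\begin{gathered}
\mathcal F_{\rm scal}=\int_0^\infty dT\,e^{-T/\beta}\Phi
+\frac{4(\lambda+1)}\beta J-\frac12J^2,\\
I=-2PQ\Bigl[\frac1\beta+2\partial_X-2r^2\partial_Y\Bigr]\Lambda,\qquad
\kappa=\frac r{\sin t\,\sinh rt}.
\end{gathered}
\end{equation}

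The Dirac propagator $\mathcal S$ is obtained by inserting into \eqref{g} the matrix
\[
m\,e^{is\Sigma_1+rs\Sigma_2}+\frac{\gamma\cdot x_1}{2\sin s}\,e^{rs\Sigma_2}
+\frac{r\,\gamma\cdot x_2}{2\sinh rs}\,e^{is\Sigma_1},
\]
where $\Sigma_{1,2}$ are the spin matrices of the two planes. In the diagram
$\frac{e^2}2\int D\tr[\gamma_\mu\mathcal S(x)\gamma_\mu\mathcal S(-x)]$ these
insertions give the trace $16m^2N+2x_1^2P\cosh r(s-t)+2x_2^2Q\cos(s-t)$, with
\begin{equation}
N=\cos s\cos t\,\cosh rs\,\cosh rt+\sin s\sin t\,\sinh rs\,\sinh rt .
\end{equation}
Beyond second order in the field, the only divergence comes from the free
self-energy contracted with $\hat{\mathcal S}=\mathcal S-\mathcal S_0$. We subtract
from this self-energy its first-order Taylor polynomial at $p=0$,
\[
e^2\mathcal Z\Bigl[\frac{2d}{d-2}\,m+\frac4d\,i\gamma\cdot p\Bigr],\qquad
\mathcal Z=(4\pi)^{-d/2}\int_0^\infty ds\,s^{1-d/2}e^{-m^2s}.
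\]
At these orders the Dirac equation gives
$\tr(\gamma\cdot\partial+m)\hat{\mathcal S}(0)=0$. The subtracted piece therefore
acts as a mass shift $e^2m\mathcal Z[2d/(d-2)-4/d]$. The on-shell shift
$\delta m=e^2m\mathcal Z(d-1)/(d-3)$ exceeds it by $\frac52e^2m/16\pi^2$ as
$d\to4$. Using $m\,\partial_m\cL^{(1)}=J/4\pi^2\beta$ and proceeding as before, we
obtain
\begin{equation}\label{Fspin}
\begin{gathered}
\mathcal F_{\rm spin}=\int_0^\infty dT\,e^{-T/\beta}\Phi-\frac{12\lambda+10}\beta J,\\
I=4PQ\Bigl[\frac{2N}\beta-P\cosh r(s-t)\,\partial_X-Q\cos(s-t)\,\partial_Y\Bigr]\Lambda,
\qquad\kappa=r\cot t\,\coth rt .
\end{gathered}
\end{equation}
At $r=0$ the weak-field expansions of \eqref{Fscal} and \eqref{Fspin} start with
$\frac{275}{648}\beta^2$ and $\frac{64}{81}\beta^2$, in agreement with \cite{frss}.

\section{The Singularities of the Proper-Time Integrand}

Both spins can be treated together. We introduce
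\begin{equation}
G=\frac1Y,\qquad\omega=\frac r{\sinh rT},\qquad\chi=r\coth rT,\qquad
\Delta=G\sin T-\sin s\sin t ,
\end{equation}
so that $PQ/(X-Y)=\omega/\Delta$. Carrying out the derivatives gives
$I=R\ln(X/Y)+S$, with
\begin{align}
R_{\rm scal}&=-\frac{2\omega}{\beta\Delta}+\frac{4\omega(1+r^2)\,G\sin s\sin t}{\Delta^2},
\label{Rscal}\\
S_{\rm scal}&=-\frac{4\omega}\Delta\Bigl[\frac{\sin s\sin t}{\sin T}+r^2G\Bigr],\\
R_{\rm spin}&=\frac{8\omega N}{\beta\Delta}
+\frac{4\omega\,[G\cosh r(s-t)-\omega\sin s\sin t\cos(s-t)]}{\Delta^2},\label{Rspin}\\
S_{\rm spin}&=-\frac{4\omega}\Delta\Bigl[\frac{\cosh r(s-t)}{\sin T}-\omega\cos(s-t)\Bigr].
\end{align}
These functions are symmetric under $s\leftrightarrow t$, and real for real
arguments. At fixed $T$ they are meromorphic in $s$, with poles only at zeros of
$\Delta$. Since $\Lambda$ is regular at $X=Y$, the poles cancel in $I$ at any such
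point, on the branch where the logarithm vanishes.

Let $0<\arg T\le\pi/4$, and let $s$ run along the straight segment from $0$ to $T$.
The inequalities $\Im\cot z\le-\tanh\Im z$ and $\Re\coth z>0$ keep $X$ and $Y$ away
from the cut of \eqref{Lambda}. Hence $\Phi$ is holomorphic in this sector. For
$|T|\ge1$ it is bounded by a power of $|T|+1/\Im T$ (near the endpoints, apply
Cauchy's estimate to the holomorphic function $stI$). Its boundary value on the real
axis is thus a tempered distribution, and the contour may be lowered onto that axis.

Put $T_k=k\pi$ and $T=T_k+\ep$. For real $T$ with $0<\ep<\pi$, the logarithm has
imaginary part $-\pi$ where $X<0$, and is real elsewhere. No zero of $\Delta$ lies
in the first region, since $Y>0$. Therefore
\begin{equation}\label{rho}
\rho(T)\equiv\Im\Phi(T+i0)=-\pi\sum_{j=0}^{k-1}\int_{j\pi+\ep}^{(j+1)\pi}ds\,R ,
\end{equation}
and $\rho=0$ for $T<\pi$.

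It remains to find the behaviour of $\Phi$ at the points $T_k$. Let $|\ep|$ be small
and $\Im\ep>0$. At $\ep=0$ we have $\Delta=(-1)^k\sin^2s$. The double zeros at the
two endpoints persist for $\ep\ne0$, because
\begin{equation}\label{Delta0}
\Delta=s^2\cos T\,\bigl[1-\chi\tan T+O(s)\bigr].
\end{equation}
Each interior double zero splits into a pair
\begin{equation}\label{Gj}
s_j^\pm=j\pi\pm i\sqrt{G_j\ep}+O(\ep),\qquad
G_j=\frac{\sinh j\pi r\,\sinh(k-j)\pi r}{r\sinh k\pi r},\qquad1\le j\le k-1 .
\end{equation}
By Rouch\'e's theorem there are no other zeros near the segment. The Laurent
expansion
\begin{equation}
R=\sum_{n\ge-3}c_n(\ep)\,s^n
\end{equation}
therefore holds in a fixed punctured disc, and its coefficients are holomorphic at
$\ep=0$.

Let $h(z)=\ln(\sin z/z)$, continued from the origin through the upper half plane.
Then
\begin{equation}
\ln(X/Y)=h(T)-h(s)-h(t)+\ln(GT/st),
\end{equation}
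and the last term is holomorphic near the segment. By symmetry we may replace
$h(s)+h(t)$ by $2h(s)$ in \eqref{Phi}. The new integrand is meromorphic in the upper
half of a neighbourhood of the segment. We can thus move to a contour $\Gamma$ from
$0$ to $T$ which passes above each interior point $j\pi$ at a fixed distance. This
produces an integral over $\Gamma$, and residues at the points $s_j^+$.

Consider the integral over $\Gamma$ first. It is singular at $\ep=0$ for three
reasons only. The first is $h(T)=\ln(-\ep)+\text{holomorphic}$, and the second is the
factor $1/\sin T$ in $S$. They contribute $W\ln(-\ep)+V_k/\ep$, where
\begin{equation}\label{WV}
W(\ep)=\fp_\Gamma ds\,R,\qquad V_k=\lim_{\ep\to0}\ep\fp_\Gamma ds\,S .
\end{equation}
The function $W$ is holomorphic at $\ep=0$. Both quantities are real for real $\ep$,
since $s\leftrightarrow t$ exchanges $\Gamma$ with a contour passing below the poles.

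The third source is the endpoint $t=0$, where $h(s)=\ln(t-\ep)+\text{holomorphic}$.
For integer $z$ and fixed small $\delta$, up to holomorphic terms,
\begin{equation}\label{end}
\fp_0^\delta dt\,t^{z-1}\ln(t-\ep)=
\begin{cases}
\ep^z\Bigl[\dfrac{\ln(-\ep)}z-\dfrac1{z^2}\Bigr],&z\ne0,\\[2mm]
\tfrac12\ln^2(-\ep),&z=0 .
\end{cases}
\end{equation}
Indeed, partial fractions show that the $\ep$-derivative of the left side is
$\ep^{z-1}\ln(-\ep)$ plus a holomorphic function. The endpoint contribution is
obtained by setting $z=n+1$, multiplying by $-2c_n$, and summing over $n$.

Now consider the residues. Since $I$ is regular at $s_j^+$, they add up to
\[
2\pi i\sum_j\Res_{s_j^+}R\,[h(t)-h(s)],
\]
with $h(t)$ on the branch for which $\ln(X/Y)$ vanishes there. With $\sigma=s-j\pi$,
this is the branch with $\arg(\ep-\sigma)\approx\arg\sigma-\pi$. On it
\begin{equation}
h(t)-h(s)=-i\pi+\bigl[\ln(1-\ep/\sigma)+\varphi_j(\sigma,\ep)\bigr],
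\end{equation}
where $\varphi_j$ is holomorphic and the bracket is odd under $s\leftrightarrow t$.
This exchange maps $s_j^+$ to $s_{k-j}^-$. The sums of residues over the $s_j^+$ and
over the $s_j^-$ are therefore opposite for an even function, and equal for an odd
one.

The constant $-i\pi$ thus contributes $-i\pi C$, where
\begin{equation}\label{C}
C(\ep)=2\pi i\sum_{j=1}^{k-1}\Res_{s_j^+}R
\end{equation}
is a series in odd powers of $\sqrt\ep$ with real coefficients. For the bracket we
may take half the sum over both poles. That sum is an integral around a fixed circle,
which is holomorphic in $\ep$, minus an integral around the cut $[0,\ep]$ of the
logarithm. Collecting all terms, we arrive at
\begin{equation}\label{local}
\begin{aligned}
\Phi(T_k+\ep)={}&U\ln(-\ep)-c_{-1}\ln^2(-\ep)-i\pi C
+\frac{2c_{-2}+V_k}\ep+\frac{c_{-3}}{2\ep^2}\\
&+i\pi\sum_{j=1}^{k-1}\int_{j\pi}^{j\pi+\ep}ds\,R+\text{holomorphic},
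\end{aligned}
\end{equation}
\begin{equation}\label{U}
U(\ep)=W(\ep)-2\sum_{n\ne-1}\frac{c_n(\ep)\,\ep^{n+1}}{n+1}.
\end{equation}
The sum in the second line of \eqref{local} is meromorphic and real for real $\ep$,
with at most a simple pole. All series converge for small $\ep\neq0$.

We now let the $T$-contour follow the real axis, with small semicircles above the
points $T_k$. The explicit poles in the first line of \eqref{local} give half
residues. The other terms contribute to the imaginary part of a semicircle only
powers and a logarithm of its radius, without a constant. These turn the integral of
$\rho$ into a finite part with symmetric cutoffs. Hence
\begin{equation}\label{exact}
\Im\mathcal F=\fp_\pi^\infty dT\,e^{-T/\beta}\rho(T)+\pi\sum_{k\ge1}E_k\,e^{-k\pi/\beta}.
\end{equation}
Here $E_k$ consists of
\begin{equation}\label{poles}
-\Res_{\ep=0}\;e^{-\ep/\beta}\Bigl[\frac{2c_{-2}+V_k}\ep+\frac{c_{-3}}{2\ep^2}\Bigr]
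\end{equation}
and of the contribution of the $J$-terms in \eqref{Fscal} or \eqref{Fspin}.

By \eqref{local}, the density to the left of $T_k$ continues meromorphically through
$T_k$. For $\ep>0$ the true density differs from this continuation by
$-\pi[U-2c_{-1}\ln\ep+C]$. We assign this jump to the $k$-th exponential, and the
continuation to the lower ones. The coefficient of $\pi e^{-k\pi/\beta}$ in
$\Im\mathcal F$ is then the series
\begin{equation}\label{master}
\mathcal F_k=E_k-\fp_0^\infty d\ep\,e^{-\ep/\beta}\bigl[U-2c_{-1}\ln\ep+C\bigr].
\end{equation}
It is to be integrated termwise by the rules
\begin{equation}\label{rules}
\ep^{z-1}\to\Gamma(z)\beta^z,\quad\ep^{-1}\to\lambda,\quad
\ep^{-2}\to-\frac{\lambda+1}\beta,\quad\ep^n\ln\ep\to n!\,\beta^{n+1}(\lambda+H_n),
\end{equation}
where the $H_n$ are the harmonic numbers.

Eq.~\eqref{master} is the desired expansion to all orders. Half-integer powers come
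only from $C$, and logarithms appear only to the first power. For $k=1$ we have
$C=0$, and there are no lower exponentials. By Watson's lemma,
$\pi\mathcal F_1e^{-\pi/\beta}$ is then the asymptotic expansion of $\Im\mathcal F$
itself.

Below we split $R=R^a/\beta+R^b$, and likewise $c_n$, $W$ and $U$. We abbreviate
\[
\theta=\frac1{T_k},\quad\tau=\tan T,\quad Z=T-\tau,\quad
\omega_k=\omega(T_k),\quad\chi_k=\chi(T_k),\quad\zeta_3=\zeta(3).
\]

\section{The Two-Loop Schwinger Formula for Scalar QED}

From \eqref{Rscal} and \eqref{Delta0} one reads off $c_{-3}=0$,
$c^a_{-2}=-2(-1)^k\omega_k+O(\ep^2)$, and $c^a_{-1},c^b_{-2}=O(\ep)$. Moreover
$W^a(0)=0$ and $V_k=4(-1)^kT_k\omega_k$. Together with
$\Im J=\pi\sum_k(-1)^{k+1}\omega_ke^{-k\pi/\beta}$, this gives
\begin{equation}\label{Escal}
E_k=(-1)^{k+1}\omega_k\Bigl[4T_k+\frac{4\lambda}\beta-\Re J\Bigr].
\end{equation}
Eqs.~\eqref{rho}, \eqref{exact} and \eqref{Escal} are the exact imaginary part for
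scalar QED.

The one-loop terms are
$\Im\cL^{(1)}_k=(-1)^{k+1}\omega_ke^{-k\pi/\beta}/16\pi^2k$, so that
$\mathcal F_k=4(-1)^{k+1}T_k\omega_kK_k$. The pole of $U^a$ cancels the term
$\lambda/\beta$ in $E_k$. Adding the leading term of $C$ from appendix B, we find at
fixed $r$
\begin{equation}\label{genscal}
K_k^{\rm scal}=-\frac1{2k}\sum_{j=1}^{k-1}\sqrt{\frac\pi{\beta G_j}}+1+O(\sqrt\beta).
\end{equation}
For $k=1$ the error is $O(\beta\ln\beta)$. At $r=0$ one has $G_j=\pi j(k-j)/k$, and
\eqref{LR} is recovered.

We now specialize to $r=0$ and go to higher orders. In this case $G=st/T$,
$Z=T_k-\ep^3/3+\dots$, and
\begin{equation}\label{Deltaexp}
\Delta=s^2\cos T\Bigl[\frac ZT+\frac23\tau s-\frac13s^2-\frac2{15}\tau s^3+\dots\Bigr].
\end{equation}
A common factor $(-1)^k$ is omitted in \eqref{cscal}--\eqref{Uscal}. The Laurent
coefficients are
\begin{equation}\label{cscal}
\begin{aligned}
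c^a_{-2}&=-\frac2{Z\cos\ep},&c^b_{-2}&=\frac{4T\tau}{Z^2\cos\ep},\\
c^a_{-1}&=\frac{4T\tau}{3Z^2\cos\ep},&
c^b_{-1}&=-\frac4{Z^2\cos\ep}\Bigl[T+\tau+\frac{4T^2\tau^2}{3Z}\Bigr],\\
c^a_0&=-\tfrac23\theta(1+\theta\ep)+O(\ep^2),\qquad&c^b_0&=4\theta^2+O(\ep),
\end{aligned}
\end{equation}
and $c_1^a=O(\ep)$. Appendix A expresses $U$ through these coefficients and a series
$\widetilde W$, built from integrals $M_{ij}$ which are evaluated there. Here
\begin{equation}
\begin{aligned}
\widetilde W^a&=2\theta M_{12}\,\ep-2(\theta M_{23}+2\theta^2M_{12})\,\ep^2+\dots,\\
\widetilde W^b&=-4\theta M_{11}+8(\theta M_{22}+\theta^2M_{11})\,\ep+\dots
\end{aligned}
\end{equation}
The appendix also shows, for both spins, that $\bar U=U+2c_{-1}\ln2$ is free of
$\ln2$. We may therefore use $\bar U$ in \eqref{master}, if we replace $\lambda$ by
$L$ in the last of the rules \eqref{rules}. We obtain
\begin{equation}\label{Uscal}
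\begin{aligned}
\bar U^a&=-\frac{4\theta}\ep+\frac{14}9\theta\ep
+\Bigl(\frac{376}{45}-\frac{32}5\zeta_3\Bigr)\theta^2\ep^2+\dots,&
c^a_{-1}&=\frac43\theta\ep+\frac43\theta^2\ep^2+\dots,\\
\bar U^b&=\Bigl(32\zeta_3-\frac{116}3\Bigr)\theta^2\ep+\dots,&
c^b_{-1}&=-4\theta-8\theta^2\ep+\dots
\end{aligned}
\end{equation}
Write $K_k=K_k^{\rm half}+K_k^{\rm int}$, where the first part comes from $C$. With
$\Re J=\beta/6+O(\beta^3)$, and with appendix B, eq.~\eqref{master} gives
\begin{align}
K_k^{\rm half}&=-\frac1{2\sqrt{k\beta}}\sum_{j=1}^{k-1}\frac1{\sqrt{j(k-j)}}
\Bigl[1+\frac{3\pi^2j(k-j)-1}{4\pi k}\,\beta+O(\beta^2)\Bigr],\label{half}\\
K_k^{\rm int}&=1+\theta\beta\Bigl(\frac43L-\frac{23}{72}\Bigr)
+\theta^2\beta^2\Bigl(\frac83L+\frac{24}5\zeta_3-\frac{157}{45}\Bigr)+O(\beta^3\ln\beta).
\label{intscal}
\end{align}

To all orders the second series has the form
\begin{equation}\label{pq}
K_k^{\rm int}=1+\sum_{n\ge1}(p_nL+q_n)\,\beta^n .
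\end{equation}
By appendix A, each $q_n$ is a polynomial in $1/k\pi$ whose coefficients are
rational linear combinations of $1,\zeta(3),\zeta(5),\dots$

The $p_n$ can be given in closed form. Since $c^a_{-1}(0)=0$, the coefficient of $L$
in \eqref{master} is the termwise Laplace transform of
$2(\partial_Tc^a_{-1}+c^b_{-1})$. Inserting \eqref{cscal} and using
$\partial_TZ=-\tau^2$, we find
\begin{equation}\label{pscal}
p_n=\frac{d^{\,n-1}p}{dT^{n-1}}\Big|_{T=k\pi},\qquad
p_{\rm scal}(T)=(-1)^k\,\frac43\,\frac{T^2-\sin^2T}{(T\cos T-\sin T)^3}.
\end{equation}

\section{The Two-Loop Schwinger Formula for Spinor QED}

The spinor calculation follows the same steps, except that $R$ now has a triple pole
at the endpoints. From \eqref{Rspin}, \eqref{Delta0} and
$\partial_T\chi=-\omega^2=r^2-\chi^2$ one finds
\begin{equation}
\begin{aligned}
c^a_{-2}&=8\chi_k+8r^2\ep+O(\ep^2),\qquad&c^a_{-1}&=-8r^2+O(\ep),\\
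c^b_{-3}&=4\chi_k+8r^2\ep+O(\ep^2),&c^b_{-2}&=-12r^2+O(\ep).
\end{aligned}
\end{equation}
With $\Im J=-\pi\sum_k\chi_ke^{-k\pi/\beta}$ this gives
\begin{equation}\label{Espin}
E_k=\frac{12\lambda-4}\beta\,\chi_k+20r^2-V_k,\qquad
V_k=-4\omega_k\fp_\Gamma ds\,\frac{\cosh r(2s-T_k)}{\sin^2s}.
\end{equation}
Eqs.~\eqref{rho}, \eqref{exact} and \eqref{Espin} are the exact imaginary part for
spinor QED.

Now $\Im\cL^{(1)}_k=\chi_ke^{-k\pi/\beta}/8\pi^2k$, so that
$\mathcal F_k=8T_k\chi_kK_k$. At $\ep=0$ we have
\[
R^a=\frac{4\chi_k+4\omega_k\cosh r(s-t)}{\sin^2s}-8\chi_k ,
\]
and hence $W^a(0)=-8\chi_kT_k-V_k$. It follows that
\begin{equation}
U^a=\frac{16\chi_k}\ep+16r^2-8\chi_kT_k-V_k+O(\ep),\qquad
U^b=\frac{4\chi_k}{\ep^2}-\frac{16r^2}\ep+O(1).
\end{equation}
Through order $\beta^0$, all terms of \eqref{master} containing $1/\beta$, $\lambda$
or $V_k$ cancel in the integer part. What is left is $8\chi_kT_k+4r^2$. With appendix
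B we obtain
\begin{equation}\label{genspin}
K_k^{\rm spin}=-\frac1{2k}\sum_{j=1}^{k-1}\sqrt{\frac\pi{\beta G_j}}+1
+\frac{r\tanh k\pi r}{2k\pi}+O(\sqrt\beta).
\end{equation}
This result contains two checks. The absence of a term $1/\beta$ is Ritus' criterion
for $m$ to be the physical mass \cite{review}. The new term is exactly what results
from replacing $\cosh k\pi r$ by $\cosh[k\pi r(1+\alpha/2\pi)]$ in the one-loop
formula, and thus reproduces the anomalous magnetic moment.

For $r=0$, eq.~\eqref{Deltaexp} gives
\begin{equation}\label{cspin}
\begin{aligned}
c^a_{-2}&=\frac8Z,\qquad c^a_{-1}=\frac{8\tau(T-3\tau)}{3Z^2},\qquad
c^a_0=-\frac{16}3\theta+\frac83\theta^2\ep+O(\ep^2),\qquad c^a_1=O(\ep),\\
c^b_{-3}&=\frac{4(Z+T\tau^2)}{Z^2},\qquad
c^b_{-2}=-\frac{16}3\theta\ep-\frac{52}3\theta^2\ep^2+O(\ep^3),\qquad
c^b_0=-\frac{28}3\theta^2+O(\ep),\\
c^b_{-1}&=\frac8{3Z^2}\Bigl[T(1+\tau^2)+7\tau+\frac{7T\tau^3+2T^2\tau^2}Z
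+\frac{2T^3\tau^4}{Z^2}\Bigr].
\end{aligned}
\end{equation}
The expansion of appendix A yields
\begin{equation}
\begin{aligned}
\widetilde W^a&=\frac8T\Bigl[-T_k+(M_{11}-M_{12})(\ep-\theta\ep^2)
+(M_{23}-M_{22})\,\ep^2+\dots\Bigr],\\
\widetilde W^b&=\frac4{T^2}\Bigl[T_k(M_{12}-2)-2(T_kM_{23}+M_{12}-2M_{11})\,\ep+\dots\Bigr],
\end{aligned}
\end{equation}
and therefore
\begin{equation}
\begin{aligned}
\bar U^a&=\frac{16\theta}\ep-8+\frac{160}9\theta\ep
-\Bigl(\frac{664}{45}+\frac{32}5\zeta_3\Bigr)\theta^2\ep^2+\dots,&
c^a_{-1}&=\frac83\theta\ep-\frac{16}3\theta^2\ep^2+\dots,\\
\bar U^b&=\frac{4\theta}{\ep^2}-\frac{80}9\theta
+\Bigl(\frac{2884}{45}-\frac{128}5\zeta_3\Bigr)\theta^2\ep+\dots,&
c^b_{-1}&=\frac83\theta+\frac{64}3\theta^2\ep+\dots
\end{aligned}
\end{equation}
The half-integer part is again given by \eqref{half}, to the order shown. The integer
part is
\begin{equation}\label{intspin}
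K_k^{\rm int}=1+\theta\beta\Bigl(\frac43L-\frac49\Bigr)
+\theta^2\beta^2\Bigl(\frac83L+\frac{24}5\zeta_3-\frac{269}{90}\Bigr)+O(\beta^3\ln\beta).
\end{equation}
It has the all-order structure \eqref{pq}. The logarithmic coefficients are generated,
as in \eqref{pscal}, by $p=\frac14(\partial_Tc^a_{-1}+c^b_{-1})$, that is, by
\begin{equation}\label{pspin}
p_{\rm spin}(T)=\frac23\Bigl[\frac{2T^2-2\tau^2+4T^2\tau^2+T\tau^3}{(T-\tau)^3}
+\frac{2T^3\tau^4}{(T-\tau)^4}\Bigr].
\end{equation}
Setting $k=1$ in \eqref{intscal} and \eqref{intspin} gives \eqref{main}.

\section{The Large-Order Behaviour Revisited}

We keep $r=0$, and first consider the series \eqref{pq}. The functions \eqref{pscal}
and \eqref{pspin} are meromorphic, with poles only at roots of $\tan x=x$. These are
the zeros of the Bessel function $J_{3/2}$, and are all real. The root nearest to
$k\pi$ is the one in $(k\pi,k\pi+\pi/2)$, which we call $x_k$. Near it
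$Z\approx-x_k^2(T-x_k)$, so the pole has order three for scalars and order four for
spinors. As $n\to\infty$,
\begin{equation}\label{growth}
p_n^{\rm scal}\sim\frac{2\sqrt{1+x_k^2}}{3x_k^2}\,\frac{(n+1)!}{(x_k-k\pi)^{n+2}},\qquad
p_n^{\rm spin}\sim\frac2{9x_k}\,\frac{(n+2)!}{(x_k-k\pi)^{n+3}}.
\end{equation}
Every prefactor series thus diverges. For $k=1$ the scale in \eqref{growth} is
$x_1-\pi=1.3518\dots$, less than half the distance $\pi$ to the adjacent
exponentials. According to \eqref{rho}, the full density is regular at $x_1$. The
singularity is present only in the separate coefficients of $\ln\ep$ and of $1$.

Next we consider the weak-field expansion $\mathcal F\sim\sum_{n\ge1}f_n\beta^{2n}$
itself. For a magnetic field, the coefficient of $(eB/m^2)^{2n+2}$ in $\cL^{(2)}$ is
$(-1)^{n+1}f_n\,\alpha m^4/(4\pi)^3$.

The dispersion relation used in \cite{ds} can be justified as follows. At $r=0$ both
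$X$ and $Y$ lie in the lower half plane for all $0<\arg T<\pi$. The proper-time ray
can therefore be rotated throughout this range. Consequently $\mathcal F$ is
holomorphic for $0\le\arg\beta\le\pi$, and its asymptotic expansion holds uniformly
there. It is real for imaginary $\beta$, which is the magnetic case. Cauchy's formula
for the cut unit disc in the variable $\beta^2$ then gives
\begin{equation}
f_n=\frac2\pi\int_0^1\frac{d\beta}{\beta^{2n+1}}\,\Im\mathcal F+O(1).
\end{equation}
We insert \eqref{pq} with $k=1$, and integrate termwise. With $\mathcal N=8$ for
scalars and $\mathcal N=16$ for spinors, this yields the complete asymptotic series
\begin{equation}
f_n\sim\mathcal N\,\frac{\Gamma(2n)}{\pi^{2n}}\Bigl\{1+\sum_{l\ge1}
\frac{\pi^l\,\Gamma(2n-l)}{\Gamma(2n)}\bigl[p_l(\ln2\pi-H_{2n-l-1})+q_l\bigr]\Bigr\}.
\end{equation}
In terms of the constants \eqref{a12}, the brace equals
\begin{equation}\label{large}
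1+\frac{\frac43(\ln2\pi-H_{2n-2})-a_1}{2n-1}
+\frac{\frac83(\ln2\pi-H_{2n-3})+\frac{24}5\zeta_3-a_2}{(2n-1)(2n-2)}
+O\Bigl(\frac{\ln n}{n^3}\Bigr).
\end{equation}
The first correction is $-\frac23(\ln n)/n$. It replaces the term $-0.44/\sqrt n$
fitted in \cite{ds}, and no pure power can describe it asymptotically.

The highest spinor coefficient tabulated in \cite{ds} is
$f_{16}=1.43944\times10^{19}$, which is $0.8868$ times the leading term. Without any
free parameter, \eqref{large} gives $0.8929$ after the first correction and $0.8898$
after the second.

\section{Discussion}

We have obtained the imaginary part of the two-loop Lagrangians studied in \cite{rss}
for a general constant field, together with the expansion \eqref{master} of each
Schwinger exponential to all orders. For a purely electric field the first two terms
are those of Lebedev and Ritus. The further terms settle the form of the
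fluctuations which were examined numerically in \cite{ds,dh}.

The first logarithm has a precedent. A term $\beta^2\ln\beta$ is known from Ritus'
mass shift of an electron in an electric field \cite{shift}, and the interpretation of
$K_1$ as a mass shift \cite{lr,review} suggests a corresponding term $\beta\ln\beta$ in
$K_1$. Our derivation makes no use of that interpretation.

Some limitations should be stated. For $k\ge2$ the $K_k$ are formal series, defined by
the jump of the density at $T_k$; the exact statement is \eqref{exact}. For $r\ne0$ we
have evaluated \eqref{master} only through order $\beta^0$. The real part remains a
two-parameter integral. Like \cite{rss,lr,dh}, we have treated the one-particle
irreducible diagram. The reducible contribution \cite{gk} is quadratic in derivatives
of $\cL^{(1)}$, and can be added separately. Finally, our results are restricted to two
loops, and do not decide whether the correction $\alpha\pi$ exponentiates, as proposed
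in \cite{aam,lr}.

\appendix

\section{Evaluation of the Finite-Part Integrals}

Let $r=0$, and put $s=\sigma+\ep/2$, $f=\sigma-\theta\sigma^2$, $\mu=1/\sin^2\sigma$.
Then
\begin{equation}\label{sym}
\begin{gathered}
G=\frac{T_kf+T_k\ep/2+\ep^2/4}T,\qquad
(-1)^k\Delta=\frac1\mu+G\sin\ep-\sin^2\frac\ep2,\\
(-1)^k\sin s\sin t=\sin^2\frac\ep2-\frac1\mu,\qquad
(-1)^k\cos s\cos t=\cos^2\frac\ep2-\frac1\mu ,
\end{gathered}
\end{equation}
and $(-1)^k\cos(s-t)=1-2/\mu$. At fixed $\sigma$, every Taylor coefficient of $R$ in
$\ep$ is thus a polynomial in $f$ and $\mu$. For example,
\begin{equation}
\frac{(-1)^k}\Delta=\mu-\ep f\mu^2
+\ep^2\bigl[f^2\mu^3+(\theta f-\tfrac14)\mu^2\bigr]+\dots
\end{equation}
We define $\widetilde W$ by replacing each monomial $f^i\mu^j$ in the expansion of $R$
by
\begin{equation}
M_{ij}=\fp_0^{T_k}d\sigma\,f^i\mu^j .
\end{equation}
The contour avoids the interior poles. By symmetry it may pass above all of them or
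below all of them.

The finite part in $W$ uses the primitive of $\sum c_ns^n$ without a constant term in
$s$. When this primitive is expanded in $\sigma$, it acquires the constant term
$\sum_{n\ge0}c_n(\ep/2)^{n+1}/(n+1)$, which $\widetilde W$ omits at each endpoint.
Eq.~\eqref{U} therefore becomes
\begin{equation}
U=\widetilde W+\frac{c_{-3}}{\ep^2}+\frac{2c_{-2}}\ep
-\sum_{n\ge0}\frac{2-2^{-n}}{n+1}\,c_n\ep^{n+1}.
\end{equation}

The only integral with $j=0$ that occurs is $M_{00}=T_k$. For $j\ge1$ one has
$M_{0j}=0$, since the primitive of $\mu^j$ is an odd polynomial in $\cot\sigma$. For
$j=1$ we integrate by parts twice, and insert
$\ln|\sin\sigma|=-\ln2-\sum_{n\ge1}\cos(2n\sigma)/n$. With $u=f^i$ the result is the
finite sum
\begin{equation}\label{Mi1}
M_{i1}=2(1-\ln2)\,u'(0)+2\sum_{n\ge1}\bigl(-\tfrac14\bigr)^n\zeta(2n+1)\,u^{(2n+1)}(0).
\end{equation}
To raise $j$ we use $(\mu^j)''=2j(2j+1)\mu^{j+1}-4j^2\mu^j$ and $f'^2=1-4\theta f$. Two
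partial integrations give
\begin{equation}\label{rec}
\begin{aligned}
2j(2j+1)M_{i,j+1}={}&4j^2M_{ij}+i(i-1)M_{i-2,j}-2i(2i-1)\,\theta M_{i-1,j}\\
&+2\bigl[u'\mu^j-u(\mu^j)'\bigr]_0 ,
\end{aligned}
\end{equation}
where $[\dots]_0$ is the constant term of the Laurent series at $\sigma=0$. In
particular,
\begin{equation}
\begin{gathered}
M_{11}=2-2\ln2,\qquad M_{12}=\frac{13}9-\frac43\ln2,\qquad M_{21}=6\theta\zeta_3,\\
M_{22}=\theta\Bigl(4\ln2-\frac{22}3+4\zeta_3\Bigr),\qquad
M_{23}=\theta\Bigl(4\ln2-\frac{37}5+\frac{16}5\zeta_3\Bigr).
\end{gathered}
\end{equation}

By induction, every $M_{ij}$ with $j\ge1$ is a linear combination of $1$, $\ln2$ and
odd zeta values, with coefficients in $\mathbb Q[\theta]$. The coefficient of $\ln2$ is
$-2\Res_{\sigma=0}f^i\mu^j$. This holds for $j=1$ by \eqref{Mi1}, and the residues obey
\eqref{rec} without its last term. The coefficient of $\ln2$ in $U$ is therefore
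$-2c_{-1}$, as used in chapters 4 and 5.

\section{The Half-Integer Powers}

Near $s=j\pi$ we count $w\approx s-j\pi$ as being of order $\sqrt\ep$. To leading order
$(-1)^k\Delta=G_j\ep+w^2$. The $j$-th term of \eqref{C} is then
\begin{equation}
\begin{aligned}
C_j^{\rm scal}&\approx-\frac{2\pi(-1)^k\omega_k}{\beta\sqrt{G_j\ep}},\\
C_j^{\rm spin}&\approx\frac{2\pi\omega_k}{\sqrt{G_j\ep}}
\Bigl[\frac{4\cosh j\pi r\,\cosh(k-j)\pi r}\beta+\frac{\cosh(k-2j)\pi r}\ep\Bigr].
\end{aligned}
\end{equation}
Under the rules \eqref{rules}, the factor $1/\ep$ in the bracket is equivalent to
$-2/\beta$. The bracket thus becomes $2\cosh(k\pi r)/\beta$. This gives the first terms
of \eqref{genscal} and \eqref{genspin}.

For the next order at $r=0$, put $s=j\pi+\ep/2+v$ and $w=v+\ep(k-2j)/2k$. From
\eqref{sym},
\begin{equation}
(-1)^k\Delta=G_j\ep+(1-\theta\ep)\,w^2-\tfrac13w^4+O(\ep^{5/2}).
\end{equation}
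Up to relative order $\ep^2$ this implies
\begin{equation}
2\pi i\Res_{s_j^+}\frac{(-1)^k}\Delta=\frac{\pi\,[1+\frac12(\theta-G_j)\ep]}{(G_j\ep)^{1/2}},
\qquad
2\pi i\Res_{s_j^+}\frac1{\Delta^2}=\frac{\pi\,[1+\frac12(\theta+G_j)\ep]}{2(G_j\ep)^{3/2}}.
\end{equation}
To the accuracy needed, and apart from terms odd in $w$,
\[
R_{\rm scal}=-\frac2{\beta T\Delta}-\frac{4(-1)^k\theta G_jw^2}{\Delta^2},\qquad
R_{\rm spin}=\frac{8(-1)^k(1-w^2)}{\beta T\Delta}+\frac{4\theta G_j}{\Delta^2}.
\]
Consequently
\begin{equation}
\begin{aligned}
C_j^{\rm scal}&=-\frac{2\pi(-1)^k\theta}{\sqrt{G_j\ep}}
\Bigl[\frac{1-\frac12(\theta+G_j)\ep}\beta+G_j+\dots\Bigr],\\
C_j^{\rm spin}&=\frac{2\pi\theta}{\sqrt{G_j\ep}}
\Bigl[\frac{4+2(G_j-\theta)\ep}\beta+\frac1\ep+\frac{\theta+G_j}2+\dots\Bigr].
\end{aligned}
\end{equation}
In both cases the rules \eqref{rules} give the leading term multiplied by
$1+\frac14(3G_j-\theta)\beta$, which is \eqref{half}.

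\end{document}
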